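\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\bC{{\mathbb C}}
\def\bN{{\mathbb N}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\ri{{\mathrm i}}
\def\re{\operatorname{Re}}
\def\sgn{\operatorname{sgn}}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Bound states and spectral resolution of the quantum
$BC(n)$ Sutherland model with two types of particles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The quantum hyperbolic $BC(n)$ Sutherland model with two types of particles is diagonalized
for every $n$ and for all values of its three couplings outside a locally finite union of planes.
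Its bound states are classified. Each of them consists of a charged chain and a neutral chain,
the latter made of pairs that are held by their mirror images. The classification is
obtained by following the bound states through their thresholds as the couplings vary.
It leads to an explicit Plancherel formula and to the amplitude for the reflection
of a particle off any bound state.
\end{abstract}

\section{Introduction}

Calogero \cite{Cal} observed that an imaginary shift of some of the coordinates turns the hyperbolic
Sutherland model into an integrable system of positive and negative charges, in which unlike
charges attract. Ruijsenaars \cite{Ru} worked out its classical motion on the line,
and Sutherland and R\"omer \cite{SR} studied its quantum version by the asymptotic Bethe ansatz.
Ayadi and Feh\'er \cite{AF} obtained the classical model on the half-line, with three independent
couplings, by Hamiltonian reduction, and posed the problem of its quantum mechanics.
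The quantum Hamiltonian had also been proposed by Kapustin and Skorik \cite{KS} as the
non-relativistic limit of sine-Gordon theory with a Dirichlet boundary.
Our aim is to solve its spectral problem.

With charges $\sigma_j=\pm$ and the notation $v_+=\sinh^{-2}$, $v_-=-\cosh^{-2}$, the Hamiltonian is
\begin{align}
H={}&-\sum_{j=1}^n\partial_j^2
+2k(k-1)\sum_{i<j}\bigl(v_{\sigma_i\sigma_j}(q_i-q_j)+v_{\sigma_i\sigma_j}(q_i+q_j)\bigr)\nonumber\\
&+\sum_{j=1}^n\bigl((a^2-\tfrac14)v_{\sigma_j}(q_j)+(b^2-\tfrac14)v_{-\sigma_j}(q_j)\bigr).\label{H}
\end{align}
This is twice the Hamiltonian of \cite{AF}, whose couplings are given by $\kappa^2=k(k-1)$,
$(x+y)^2=4a^2-1$ and $(x-y)^2=4b^2-1$. We allow all $g=(k,a,b)$ with $k\ge\frac12$ and $a,b\ge0$.
We take the Friedrichs extension in
\[
\cH=\bigoplus_{m=0}^nL^2(q_1>\dots>q_m>0,\ q_{m+1}>\dots>q_n>0),
\]
where the first $m$ charges are positive and the others negative.

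To describe the result, put $\rho=a+b+1$, $\theta_0=b-a$ and $\bN=\{0,1,\dots\}$.
A \emph{charged chain} is a sequence $\xi_1>\dots>\xi_{n_1}>0$, with charges $\sigma(\xi_j)$, such that
\begin{equation}
\xi_j\in|\theta_{j-1}|-1-2\bN,\qquad \sigma(\xi_j)=\sgn\theta_{j-1},\qquad
\theta_j=\sigma(\xi_j)(\xi_j+1-2k).\label{charged}
\end{equation}
It starts with like charges, spaced by at least $2k$, and continues with alternating charges.
A \emph{neutral chain} is a sequence $\eta_1>\dots>\eta_{n_2}$ of even length such that
\begin{equation}
\eta_j+\eta_{j+1}\in2k-2-2\bN,\qquad \eta_{n_2}\in\rho+2\bN,\label{neutral}
\end{equation}
and we set $\sigma(\eta_j)=(-1)^j$. Either chain may be empty.
A \emph{label} is a neutral chain followed by a charged chain. It is strictly decreasing,
since $\xi_1<\rho$.

We prove that the labels of length $n$ are exactly the joint eigenvalues of the bound states.
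Each occurs once, and its energy is $-\sum\eta_j^2-\sum\xi_j^2$. The rest of $\cH$ is spanned by
scattering states, in which single particles and neutral pairs move in the presence of a smaller bound state.
The precise statement is Theorem 5.4. It has one limitation. On a locally finite union of planes in
the region $k>1$ we construct the listed bound states, but do not prove that they are the only ones.

As far as we know, this spectral problem had been solved for arbitrary $n$ and continuous couplings
only when all charges are equal. That case is due to Opdam \cite{Op} and, in the presence of bound states, to
Honda, Oda and Shimeno \cite{HOS}. For special couplings the problem belongs to harmonic
analysis on semisimple symmetric spaces \cite{FJ,OM,BS}. Eigenfunctions on real forms with
signature were studied for general couplings by Oshima and Shimeno \cite{OS}. The alternating part
of (\ref{charged}) has the pattern that Mattsson and Dorey \cite{MD} found by the bootstrap method for
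the boundary sine-Gordon model. We have not met the neutral chains in the literature.
They occur when $a+b+2<k$, even if the wall binds no single particle.

Our proof is a many-body version of the usual argument for Levinson's theorem.
We show that a bound state can disappear only by releasing one particle or one pair, and that this
happens exactly when a pole of an explicit amplitude passes through zero. Counting these events
reduces the classification to the case of a strongly repulsive wall, where nothing is bound.

\section{Analytic preliminaries}

This section introduces the commuting integrals and collects the standard properties of their eigenfunctions.

The group $W$ of signed permutations acts on $X=\{\pm\}^n\times\bR^n$, the charges being merely permuted.
We regard the elements of $\cH$ as invariant functions on $X$, or as $(\bC^2)^{\otimes n}$-valued functions on the
chamber $q_1>\dots>q_n>0$. Put $Z_j=\sigma_je^{2q_j}$. Let $Z^\alpha=\pm e^{\alpha\cdot q}$ run over
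$Z_i/Z_j$, $Z_iZ_j$ $(i<j)$, $Z_j$ and $-Z_j$, with respective multiplicities
$k_\alpha=k,k,a+\frac12,b+\frac12$ and reflections $s_\alpha$. Define
\[
w=\prod_\alpha|Z^\alpha|^{k_\alpha}|1-Z^{-\alpha}|^{2k_\alpha},\qquad
A_j=\sum_\alpha k_\alpha\alpha_j\Bigl(\frac12+\frac1{Z^\alpha-1}(1-s_\alpha)\Bigr).
\]
The following properties of the Cherednik operators $Y_j=\partial_j+A_j$ are algebraic identities \cite{Op,HS},
so they hold for all charges. The $Y_j$ commute. Together with $W$ they generate a graded Hecke algebra, whose
centre consists of the invariant polynomials $I(Y)$, called the \emph{integrals}.
With respect to $w\,dq$, the formal adjoint of $Y_j$ lies in $-Y_j+\bR W$ and the real integrals are symmetric.
On invariant functions, $-\sum Y_j^2=w^{-1/2}Hw^{1/2}$.

We call $F=w^{1/2}f$ \emph{regular} if $f$ is smooth and invariant on $X$. For $\lambda\in\bC^n$ let $V_\lambda$ be the space of
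regular $F$ with $I(Y)f=I(\lambda)f$ for all $I$. Its non-zero elements are called \emph{eigenfunctions}, and
the square integrable ones \emph{bound states}. Keeping only $Z_i/Z_j$ and the permutations gives the
\emph{system on the line}, with eigenspaces $V^0_\lambda$. Sections 2 and 3, up to Lemma 3.3, apply to it as well.

\begin{stat}{Lemma 2.1}
The spaces $V_\lambda$ have dimension $2^n$. They form a holomorphic vector bundle over the
set of complex $(\lambda,g)$ with $\re k_\alpha>0$.
\end{stat}
\begin{proof}
We follow \cite[Section 3]{Op}; see also \cite{OS}. The Hecke module $M_\lambda=\bC[Y]/(I-I(\lambda))$, with $1$ fixed by $W$,
carries the regular representation of $W$ and has the weights $W\lambda$.
Let $\mathbf f(x)\in M_\lambda^*$ be the functional $P\mapsto(P(Y)f)(x)$. This identifies $V_\lambda$ with the smooth
equivariant solutions of the flat system
\begin{equation}
\partial_j\mathbf f=(Y_j-A_j)\mathbf f,\label{KZ}
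\end{equation}
where $Y_j$ and $s_\alpha$ now denote the transposed matrices. On the rays from $(\sigma,0)$ the only
singularity is at the origin. Its residue is $-\sum k_\alpha(1-s_\alpha)$, summed over the $\alpha$ with $Z^\alpha=1$ there.
This matrix vanishes on the invariants of the stabilizer $W_\sigma$, and its other eigenvalues have
negative real part. Hence each invariant vector is the initial value of a unique analytic solution of the radial equation,
which is equivariant by uniqueness. By flatness, its covariant derivatives solve the radial equation
with the residue lowered by $1$, so they vanish. The dimension is therefore $\sum_m\binom nm$.
\end{proof}

Put $t_l=q_l-q_{l+1}$, with $q_{n+1}=0$. On the line we use only $l<n$, and the dependence on the centre of mass
is exponential. The system (\ref{KZ}) has regular singularities with normal crossings in the variables $e^{-2t_l}$.
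The Frobenius theory of such systems \cite{CM,HS} gives the following facts.

\smallskip\noindent
{\bf (A)} On the chamber, $F=\sum_\mu P_\mu(q)e^{\mu\cdot q}$ with $(\bC^2)^{\otimes n}$-valued polynomials $P_\mu$.
The $\mu$ with $P_\mu\ne0$ are the \emph{exponents} of $F$. We say that $\mu'$ lies below $\mu$ if all partial sums of
$\mu-\mu'$ belong to $2\bN$. Every exponent lies below a maximal one, and the maximal ones belong to $W\lambda$. We put
\[
\gamma_l(F)=\max_\mu\re(\mu_1+\dots+\mu_l),\qquad\gamma_0=0.
\]

\noindent
{\bf (B)} Cut the ordered row of particles after the positions $l\in J$. Letting these $t_l$ tend to infinity leaves a
\emph{subsystem}, consisting of groups on the line and one group, possibly empty, at the wall.
The series can be regrouped \emph{along $J$}, according to the partial sums at $J$.
A maximal term is a sum of regular generalized eigenfunctions of the subsystem, with eigenvalues in $W\lambda$.
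Applying the integrals of the subsystem to it produces true eigenfunctions, which we say that $F$ \emph{contains}.
Their exponents lie below those of $F$. The \emph{top term along $l$} collects the terms
whose $l$-th partial sum has real part $\gamma_l$.

\smallskip\noindent
{\bf (C)} On the closed chamber, $|F|\le C(1+|q|)^N\exp\sum\gamma_lt_l$, and similarly for $w^{1/2}$ times the derivatives of $f$.
Subtracting terms along $l$ improves the rate in $t_l$ accordingly. An eigenfunction is a bound state if and only if
it \emph{decays}, which means that all $\gamma_l$ with $l\ge1$ are negative. On the line, decay means $\gamma_l<l\gamma_n/n$ for $0<l<n$.
Since the integrals are normal operators, a decaying generalized eigenfunction is a true one, after separation of the centres of mass.

\smallskip\noindent
{\bf (D)} Let $F$ depend holomorphically, and $\lambda$ affinely, on some parameters. Then the $P_\mu$ are meromorphic.
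Away from new congruences modulo $2$ between partial sums, they are holomorphic and (C) is locally uniform.
In a one-parameter meromorphic family the leading Laurent coefficient is an eigenfunction.
By Cauchy's formula it inherits the estimates valid on small circles.

\smallskip
We also need the following consequences of the connection formula for the Gauss function.
For two particles on the line put $u=(\mu_1-\mu_2)/2$. The coefficient at $(\mu_2,\mu_1)$ is obtained from that
at $(\mu_1,\mu_2)$ by the matrix
\begin{gather*}
R(u)|\epsilon,\epsilon\rangle=S_+(u)|\epsilon,\epsilon\rangle,\qquad
R(u)|\epsilon,-\epsilon\rangle=S_-(u)\Bigl(|{-\epsilon},\epsilon\rangle-\frac{\sin\pi k}{\sin\pi u}|\epsilon,-\epsilon\rangle\Bigr),\\
S_+(u)=\frac{\Gamma(-u)\Gamma(k+u)}{\Gamma(u)\Gamma(k-u)},\qquad
S_-(u)=\frac{\Gamma(k+u)\Gamma(1-k+u)}{\Gamma(u)\Gamma(1+u)}.
\end{gather*}
It is finite and invertible unless $u\in\bZ+\{0,\pm k\}$. The decaying solutions are the neutral \emph{pairs}
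$\psi_\nu(q_1-q_2)$, where $\nu=k-1-m>0$ with $m\in\bN$. They have the maximal exponent $(-\nu,\nu)$, with coefficient proportional to
$|{+},{-}\rangle+(-1)^m|{-},{+}\rangle$. We take them real, with $\int_\bR\psi_\nu^2=2$.
For like charges, every ordering of the eigenvalue with $\re u\ge0$ is an exponent.
At $u=0$ a factor linear in $q_1-q_2$ is present if the charges are alike or if $k\notin\bZ$.

For one particle of charge $\epsilon$ at the wall, the coefficient at $-\zeta$ is $K^\epsilon(\zeta)$ times that at $\zeta$, where
\[
K^\epsilon(\zeta)=4^\zeta\frac{\Gamma(-\zeta)}{\Gamma(\zeta)}B(\rho)B(1-\epsilon\theta_0),\qquad
B(c):=\frac{\Gamma(\frac{c+\zeta}2)}{\Gamma(\frac{c-\zeta}2)}.
\]
Below, $\equiv$ denotes congruence modulo $2$, and $[\,\cdot\,]$ is $1$ or $0$ according as the enclosed statement is true or false.

\section{Scattering of clusters}

A \emph{cluster} $\phi$ is either one particle of definite charge, for which we put $l=1$ and $\beta=(0)$,
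or a pair $\psi_\nu$, for which $l=2$ and $\beta=(-\nu,\nu)$. We write $\phi_\zeta=e^{\zeta(q_1+\dots+q_l)}\phi$.
The first lemma, a form of rank one reduction, adds a cluster to an arbitrary eigenfunction.

\begin{stat}{Lemma 3.1}
Let $\lambda=(\beta+\zeta,\lambda')$. Exclude the $\zeta$ satisfying one of finitely many conditions $j\zeta\in c+\bZ$,
where $j$ is a positive integer and $c$ is an integer combination of $k,a,b$ and the entries of $\lambda'$.
Then the coefficient of $e^{\zeta(q_1+\dots+q_l)}$ along $l$ defines a bijection $V_\lambda\to V^0_\beta\otimes V_{\lambda'}$.
The preimage $E(\zeta;\phi,F')$ of $\phi\otimes F'$ is meromorphic in $\zeta$.

Suppose that $l=1$ or $k\notin\bQ$. Then every maximal exponent of $E$ is a shuffle of one of the words
\begin{equation}
(\pm\zeta)\quad(l=1),\qquad(\pm\zeta-\nu,\pm\zeta+\nu),\ (\pm\zeta-\nu,\mp\zeta-\nu)\quad(l=2)\label{words}
\end{equation}
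with a sequence whose $j$-th partial sums have real part at most $\gamma_j(F')$. On the line only the word $\beta+\zeta$ occurs.
\end{stat}
\begin{proof}
Call the entries $\pm(\beta_i+\zeta)$ moving and the others fixed. We exclude the $\zeta$ for which two signed sums of entries
that depend differently on $\zeta$ are congruent, or for which a matrix $R$ or $K$ used below is singular.
Every exponent then has a \emph{pattern}, which records the positions of the moving entries and their signs of $\zeta$.
For $k\notin\bQ$ it also records the signs of $\nu$.

A \emph{move} either negates a moving entry in the last position or exchanges a moving entry with a neighbour,
provided that the neighbour is not a moving entry with the same sign of $\zeta$.
A move affects only one partial sum. Expand along all the others. A maximal term that involves one of the two patterns
contains a rank one eigenfunction, and this involves both patterns because $R$ or $K$ is invertible.
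So the two patterns occur together, and the maximal real parts of the unaffected partial sums are the same for both.
For maximal exponents, these sums determine all partial sums of the fixed entries.

Moves bring any pattern to one whose moving entries stand in front, with $+\zeta$.
Hence the coefficient map is injective. Its values are true eigenfunctions, because the stabilizer of $\lambda$
preserves the two groups. It is bijective by Lemma 2.1, and meromorphic by (D).
For $l=2$ the words (\ref{words}) are connected by moves to $(\zeta-\nu,\zeta+\nu)$. The other four words are connected to
$(\zeta+\nu,\zeta-\nu)$, which is absent from $\phi_\zeta$. The bounds on the fixed entries hold for the front pattern, and thus for all patterns.
\end{proof}

For example, let a particle of charge $\epsilon$ meet the pair $\psi_\nu$ on the line. By the lemma and charge conservation, it
emerges in the term $\tau_\nu(\zeta)\,\psi_\nu\otimes|\epsilon\rangle e^{\zeta q_3}$.
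The component $|{-\epsilon},\epsilon,\epsilon\rangle$ is reached in only one way, which gives
\begin{equation}
\begin{gathered}
\tau_\nu(\zeta)=S_-\Bigl(\frac{\zeta+\nu}2\Bigr)S_+\Bigl(\frac{\zeta-\nu}2\Bigr)=(-1)^m\frac{\omega(\nu+\zeta)}{\omega(\nu-\zeta)},\\
\omega(2s)=\frac{\Gamma(k+s)\Gamma(m+1+s)}{\Gamma(s)\Gamma(1+s)}.
\end{gathered}\label{tau}
\end{equation}
Thus $\tau_\nu(\zeta)\tau_\nu(-\zeta)=1$. Moreover, $\tau_\nu$ has no zeros or poles for $|\re\zeta|<\nu$ and has a simple pole at $\nu$.

The next lemma is a version of the Maass--Selberg relations.

\begin{stat}{Lemma 3.2}
Let $F$ and $E$ be eigenfunctions of different energies with $\gamma_j(F)+\gamma_j(E)<0$ for $1\le j\ne l$. Suppose that no exponents of $F$ and $E$
have opposite $l$-th partial sums. On the line, take $j<n$ and suppose that the total exponents are opposite.
Sum $FE$ over the charges and integrate over the $t_j>0$, $j\ne l$. The result is a finite combination of terms $t_l^de^{st_l}$ plus an exponentially
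decaying remainder. Its integral over $t_l>0$ vanishes, if that of $t_l^de^{st_l}$ is understood to be $d!/(-s)^{d+1}$.
\end{stat}
\begin{proof}
Let $\chi$ be a smooth cut-off to $t_l<T$, depending only on $t_l-T$ and extended invariantly to $X$. Since $F$ and $E$ are regular, Green's formula has no wall terms.
It shows that the energy difference times $\int\chi FE$ equals $\int\nabla\chi\cdot(E\nabla F-F\nabla E)$.
By (C), both sides are exponential polynomials in $T$ up to $o(1)$. The right side has no constant term.
The constant term of $\int\chi FE$ is the integral in question.
\end{proof}

We shall apply this to families $E(\zeta)$ for which the terms split off have holomorphic coefficients.
By (D), the polar part of the integral of the remainder is then the integral of $F$ against the polar part of $E$.

\begin{stat}{Lemma 3.3}
Every eigenfunction satisfies $\gamma_j\le\gamma_{j-2}+\gamma_2$ for $2\le j\le n$.
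In particular, no eigenfunction of three or more particles on the line decays.
\end{stat}
\begin{proof}
By (B) it suffices to consider $j$ particles on the line. Let $j=3$, put $d_i=\gamma_i-\gamma_{i-1}$, and suppose to the contrary that $d_1<d_3$.
Then $d_1,d_2,d_3$ are the real parts of the entries of $\lambda$. The reflection $q\mapsto-q$ replaces them by
$-d_3,-d_2,-d_1$, so we may assume that $d_1<d_2$. The top term along $2$ then decays in $q_1-q_2$, and is therefore proportional to $\psi_\nu$ with $2\nu=d_2-d_1$.

Suppose first that $d_2\le d_3$. The relative exponent of the pair and the third particle is non-zero, so the eigenvalue equation
forbids a polynomial factor in this top term. It has a non-zero component with charges $(-\epsilon,\epsilon,\epsilon)$ at some exponent $\mu$ with $\re\mu_i=d_i$.
Hence $F$ contains along $1$ an eigenfunction of two like charges with eigenvalue $(\mu_2,\mu_3)$, and this has the exponent $(\mu_3,\mu_2)$.
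If $d_2<d_3$, this contradicts the value of $\gamma_2$. If $d_2=d_3$, then $(\mu_1,\mu_3,\mu_2)$ belongs to the top term along $2$.
So $\mu_3=\mu_1+2\nu=\mu_2$, and a forbidden linear factor appears.

Suppose next that $d_2>d_3$. After a shift of all entries, $\lambda=(-\nu,\nu,u)$ with $|\re u|<\nu$.
Choose a charge $\epsilon$ of the third particle that occurs in the top term. Multiply $E(\zeta;\epsilon,\psi_\nu)$ by a centre of mass
exponential to make its total exponent $-u$. Near $\zeta=-u$ its top terms along $1$ and $2$ have the finite non-zero coefficients $1$ and $\tau_\nu(\zeta)$.
If it had a pole at $-u$, the leading Laurent coefficient would lack both terms. It would have
$(d_1,d_2,d_3)=(-\nu,-\re u,\nu)$, which was just excluded. So there is no pole.
Now $\gamma_1(F)+\gamma_1(E)$ is close to $-\nu-\re u<0$, and Lemma 3.2 applies with $l=2$.
As $\zeta\to-u$, the product of the top terms gives an unbounded contribution, while the remainder stays bounded. This contradiction settles $j=3$.

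For $j>3$, the case $j=3$ applied to the reflected eigenfunction reads $\gamma_j-\gamma_{j-2}\le\gamma_{j-1}-\gamma_{j-3}$. Induction completes the proof.
\end{proof}

The \emph{rate} of a bound state $F$ is $z=\min(-\gamma_1,-\gamma_2/2)>0$. By Lemma 3.3, $\gamma_j(F)\le-jz$ for all $j$.

\begin{stat}{Lemma 3.4}
Let $F\in V_\lambda$ be a bound state of rate $z$. Put $l=1$ if $\gamma_1=-z$, and $l=2$ otherwise.
The top term along $l$ is a sum of products $\phi_{-z}\otimes F'$, where $\phi$ is a cluster and $F'$ is a bound state with $\gamma_j(F')\le-jz$.
The entries of $\lambda$ are rational combinations of $1,k,a,b$.
\end{stat}
\begin{proof}
In the top term, the partial sums for the last group have real part at most $\gamma_{l+j}+lz\le-jz$.
For $l=2$ it decays in $q_1-q_2$, since $\gamma_1<-z$. So it is a sum of products $\phi_\zeta\otimes F'$ with $\re\zeta=-z$.
The eigenvalue equation forbids polynomial factors because $\zeta\ne0$. All energies involved are real, so $\zeta^2$ is real and $\zeta=-z$.
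Finally, the coefficient of $e^{z(q_1+\dots+q_l)}$ in $F$ vanishes. Hence $z$ is an excluded value in Lemma 3.1, and the last claim follows by induction on $n$.
\end{proof}

\section{Bound states at generic couplings}

Let $\lambda(g)$ be an affine function with rational coefficients. For $\cM\subset W\lambda$, the space
of $F\in V_{\lambda(g)}$ with $P_\mu=0$ for all $\mu\in\cM$ is the kernel of a meromorphic matrix.
We call $g$ \emph{generic} if $1,k,a,b$ are rationally independent and all these countably many matrices have their generic rank.
Almost every $g$ is generic. By Lemma 3.4, every bound state then belongs to one of these kernels.

A label, regarded as an affine function of $g$, remains a label on a convex polyhedron.
On a face of it, either the last entry $z=\xi_{n_1}$ vanishes, or two neighbouring entries $\nu\pm z$ of opposite charges meet.
We then say that the corresponding cluster is \emph{at threshold}, and we call $z$, respectively $\nu\pm z$, its entries.
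Deleting them leaves a label and does not change the other charges.
The faces lie in planes $a\pm b+jk\in\bZ$, with $j$ even for a single particle and odd for a pair.
Hence the clusters at threshold on one plane are either one particle or distinct pairs with a common $z$.

Suppose that the bound state $F$ is the only one with its eigenvalue, up to scale. By Lemma 3.1 and charge conservation, the term of $E(\zeta;\phi,F)$
with exponent $-l\zeta$ along $l$ is $r^\phi_F(\zeta)\,\phi_{-\zeta}\otimes F$, with a scalar \emph{reflection amplitude} $r^\phi_F$.
We shall prove the following assertion by induction.

\smallskip\noindent
$(P_n)$ \emph{For generic $g$, the eigenvalues of the $n$-particle bound states are the labels of length $n$, and they are simple.
The bound state $F$ with entries $y$ has total charge $\sum\sigma(y)$, and for a particle of charge $\epsilon$
\begin{equation}
r_F^\epsilon(\zeta)=K^\epsilon(\zeta)\prod_y
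S_{\epsilon\sigma(y)}\Bigl(\frac{y+\zeta}2\Bigr)\Big/S_{\epsilon\sigma(y)}\Bigl(\frac{y-\zeta}2\Bigr).\label{refl}
\end{equation}
Close to a face, every cluster at threshold occurs in the top term of $F$.}

\smallskip
The assertion $(P_0)$ is clear, and we assume it for fewer than $n$ particles.
Fix $\lambda(g)$ and a plane $\Pi$ on which $k$ is not constant. Choose $g_*\in\Pi$ with irrational $k$ such that any signed sum
of entries vanishing at $g_*$ vanishes on all of $\Pi$. Let $g$ be generic and sufficiently close to $g_*$.
An entry or half-difference of entries is called \emph{small} if it vanishes on $\Pi$.
We take the smaller bound states $F'$ real, and write $c_\phi(F)$ for the coefficient of $\phi_{-z}\otimes F'$ in $F$.

\begin{stat}{Lemma 4.1}
Let $z>0$ be small and let $F'$ be a bound state of fewer than $n$ particles. Suppose that its label does not contain all entries of the cluster $\phi_{-z}$,
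and for $l=1$ that it has no entry below $z$. Then $r^\phi_{F'}$ has a pole at $z$ if and only if adjoining the cluster, with its charge if $l=1$, gives a label.
\end{stat}
\begin{proof}
The factor of $y$ in (\ref{refl}) equals
\[
\frac{B(2k+y)B(2k-y)}{B(y)B(-y)}\quad\hbox{if }\sigma(y)=\epsilon,\qquad
\frac{B(2k+y)B(2-2k+y)}{B(y)B(2+y)}\quad\hbox{if }\sigma(y)=-\epsilon.
\]
Put $\hat\xi_j=|\theta_{j-1}|-1$, $\hat\eta_{2i-1}=2k-2-\eta_{2i}$ and $\hat\eta_{2i}=2k-2-\eta_{2i-1}$, so that $\hat y\in y+2\bN$.
Since $B(2+c)/B(-c)$ has period $2$ in $c$, adding the $\xi_j$ one by one and the $\eta_j$ in pairs gives
\[
r^\epsilon_{F'}(\zeta)=4^\zeta\frac{\Gamma(-\zeta)}{\Gamma(\zeta)}B(\rho)B(1-\epsilon\theta_{n_1})
\prod_y\frac{B(2k+y)B(-\hat y)}{B(y)B(-y)}.
\]
At a point $0<\zeta<2k$ the factor of $y$ has a pole of order $[y\equiv\zeta]\,(\sgn(\zeta-y)+[\zeta\le\hat y])$.
For $l=1$ a pole at $z$ therefore means that $z\in\epsilon\theta_{n_1}-1-2\bN$, as claimed.

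Let $l=2$ and $x_\pm=\nu\pm z$. In $E(\zeta;\psi_\nu,F')$, reflection of the inner particle shows that the word $(\zeta-\nu,-\zeta-\nu)$
in front of $F'$ has, up to a fixed factor, the coefficient
\[
\mathbf v(\zeta)=r^-_{F'}(\nu+\zeta)|{+},{-}\rangle+(-1)^mr^+_{F'}(\nu+\zeta)|{-},{+}\rangle.
\]
Likewise $(-\zeta-\nu,\zeta-\nu)$ has the coefficient $r^\phi_{F'}(\zeta)\mathbf v(-\zeta)$. Thus
$r^\phi_{F'}(\zeta)\mathbf v(-\zeta)=R(\zeta)\mathbf v(\zeta)$. Since $R(z)$ is invertible, $r^\phi_{F'}$ has at $z$ the pole order
$N(x_+)-N(x_-)$, where $N$ is the larger of the pole orders of $r^\pm_{F'}$.

Let $u=|\theta_j|-1$, where $j$ is the number of entries above $2k$. Those entries contribute nothing to $N$.
Among the remaining bounds $\hat y$ and $|\theta_{n_1}|-1$, the positive ones are the positive numbers among $u$ and the $2k-2-y$. Hence
\[
N(\zeta)=\sum_{y\equiv\zeta}\sgn(\zeta-y)+\sum_y[y+\zeta\in2k-2-2\bN]+[\zeta\in u-2\bN]-[\zeta\in\rho+2\bN],
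\]
where $y$ runs over the entries below $2k$. These alternate between the classes of $u$ and $2k-u$ in the charged chain,
and between those of $2k-\rho$ and $\rho$ in the neutral chain. The four classes are distinct and $x_++x_-\equiv2k$.
So only one chain is relevant, and if neither is, there is no pole and no label.

Let $\Delta$ be the contribution of the last two brackets to $N(x_+)-N(x_-)$.
An entry $y\equiv x_\varepsilon$ contributes $0$ if $y<x_-$, it contributes $-\varepsilon$ if $y=x_\varepsilon$, and it contributes
$-\varepsilon(1+[y+x_{-\varepsilon}\le2k-2])$ if $y>x_+$. Let $y_1>\dots>y_h$ be the entries of the last kind.
Their signs $\varepsilon_j$ alternate, and the bracket equals $1$ for $j<h$. If $h\ge1$, they contribute in total
\[
-\varepsilon_1-\varepsilon_h\delta,\qquad\delta=[y_h+x_{-\varepsilon_h}\le2k-2].
\]

Suppose that one of $x_\pm$ lies in $\rho-2-2\bN$. Then we do not get a label. Also $\Delta=0$ and $h$ is even, with $\delta=1$ if $h>0$, so the order is $0$.
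In all other cases $\Delta=\varepsilon_1$ if $h\ge1$. If neither of $x_\pm$ is an entry, the order is then $-\varepsilon_h\delta$ for $h\ge1$ and $\Delta$ for $h=0$.
For $h\ge1$ it is positive exactly when $y_h+x_+\in2k-2-2\bN$. For $h=0$ it is positive exactly when $x_+\in u-2\bN$ or $x_-\in\rho+2\bN$.
These are the conditions for inserting $x_+,x_-$ into (\ref{charged}) or (\ref{neutral}).
Finally, if $x_\varepsilon$ is an entry, then it follows $y_h$, or comes first if $h=0$. The order just computed equals $\varepsilon$ and is
cancelled by the contribution $-\varepsilon$. There is then no pole and no label.
\end{proof}

\begin{stat}{Lemma 4.2}
Let $F\in V_\lambda$ be a bound state of small rate $z$, and let $\phi_{-z}\otimes F'$ occur in the top term of Lemma 3.4.
Then $F'$ satisfies the hypotheses of Lemma 4.1. If $l=2$ and the label of $F'$ contains the entries $\nu'\pm z$ of a pair, then $c_{\psi_{\nu'}}(F)\ne0$.
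\end{stat}
\begin{proof}
Let $l=1$. An entry $y\le z$ of $F'$ would be at threshold, so that $\gamma_1(F')=-y$. This forces $y=z$.
Then $F$ contains along $2$ an eigenfunction with eigenvalue $(-z,-z)$. Its linear factor contradicts Lemma 3.4.

Let $\phi=\psi_\nu$, and let $F'$ have the entries $\nu'\pm z$, where $\nu'=\nu$ is allowed. By induction $(\psi_{\nu'})_{-z}\otimes F''$ occurs in $F'$, for a bound state $F''$.
Take the $F''$-component of the top term of $F$ along $4$, and remove the factor $e^{-z(q_1+\dots+q_4)}$.
This gives a generalized eigenfunction $\Phi$ on the line, with $\gamma_1,\gamma_3<0$ and $\gamma_2=0$.
Its top term along $2$ involves $\psi_\nu\otimes\psi_{\nu'}$ with a constant coefficient $c\ne0$, and $\psi_{\nu'}\otimes\psi_\nu$
with a coefficient $c'$ that is a multiple of $c_{\psi_{\nu'}}(F)$. If $\nu'=\nu$, there is one term and $c'=c$.
Each integral minus its eigenvalue annihilates this top term. By Lemma 3.3 it annihilates $\Phi$, so $\Phi$ is a true eigenfunction.

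Consider $E(\zeta;\psi_\nu,\psi_{\nu'})$ on the line, shifted to total exponent zero. For $\zeta$ near $0$ it has $\gamma_1,\gamma_3<0$.
With $D=(q_1+q_2-q_3-q_4)/2$, its expansion along $2$ is
\[
e^{\zeta D}\psi_\nu\otimes\psi_{\nu'}+\tau(\zeta)e^{-\zeta D}\psi_{\nu'}\otimes\psi_\nu+\hbox{decaying terms}.
\]
Each entry of the moving pair passes through the other pair with the factor (\ref{tau}), so
$\tau(\zeta)=\tau_{\nu'}(\nu+\zeta)/\tau_{\nu'}(\nu-\zeta)$. Thus $\tau(0)=\pm1$, and $\tau(0)=-1$ if $\nu'=\nu$.
The family has no pole at $0$, for its leading coefficient would decay.
Applying Lemma 3.2 to it and $\Phi$, we find that $(\tau(0)c'-c)/\zeta$ is bounded. Hence $c=\tau(0)c'$, which gives $\nu'\ne\nu$ and $c'\ne0$.
\end{proof}

Let $\cB$ be the space of square integrable elements of $V_{\lambda(g)}$. Let $\cB_0\subset\cB$ be defined by $P_\mu=0$ for all $\mu\in W\lambda$
that have a non-negative partial sum at $g_*$. By genericity, $\dim\cB_0$ is the same on both sides of $\Pi$.

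\begin{stat}{Lemma 4.3}
If $W\lambda(g)$ contains a label with a cluster at threshold on $\Pi$, then $\dim\cB/\cB_0=1$, and $\cB_0=\ker c_\phi$ for every such cluster. Otherwise $\cB=\cB_0$.
\end{stat}
\begin{proof}
Consider a product $\phi_{-z}\otimes F'$ with eigenvalue in $W\lambda$ that satisfies $\gamma_j(F')\le-jz$ and the hypotheses of Lemma 4.1.
The states in $\cB\setminus\cB_0$ have small rate, so by Lemma 4.2 the summands of their top terms are of this kind.
The same is true of a cluster at threshold together with the rest of its label, by Lemma 3.4 applied to $F'$.

Put $E=E(\zeta;\phi,F')$. At $\zeta=z$ the bounds of Lemma 3.1 give $\gamma_j(E)<0$ for $j\ge2$ if $l=1$.
If $l=2$, they give $\gamma_1(E)\le-z$ and $\gamma_j(E)\le(4-j)z$ for $j\ge3$. Along $l$ we have
\begin{equation}
E=\phi_\zeta\otimes F'+r^\phi_{F'}(\zeta)\,\phi_{-\zeta}\otimes F'+\cdots.\label{Eexp}
\end{equation}
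Since $z$ is small, an omitted term either has exponent less than $-lz$ or starts with two entries of $F'$ whose sum is $-2z$.
In the latter case it is proportional to some $\psi_{\nu'}$ with $\nu'\ne\nu$, and so is orthogonal to $\phi$.

Let $F\in\cB$ satisfy $\gamma_l(F)\le-lz$ and $\gamma_j(F)+\gamma_j(E)<0$ for $j\ne l$. This holds whenever its rate is at least $z$.
In Lemma 3.2 only the first term of (\ref{Eexp}) has to be split off. We obtain
\begin{equation}
\int F\,\operatorname*{Res}_{\zeta=z}\bigl((\zeta-z)^iE\bigr)=[i=0]\,C\,c_\phi(F),\qquad i\in\bN,\quad C>0.\label{res}
\end{equation}
So $E$ has a pole at $z$ if $c_\phi(F)\ne0$. By (\ref{Eexp}) it also has one if $r^\phi_{F'}$ does.

Conversely, suppose that $E$ has a pole, with leading coefficient $G$. The first term of (\ref{Eexp}) drops out of $G$, so $\gamma_l(G)\le-lz$.
By the bounds above and Lemma 3.3, $G$ is a bound state, and (\ref{res}) applies to $F=\bar G$.
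Since $\int|G|^2>0$, the pole is simple and $c_\phi(G)\ne0$. By (\ref{Eexp}), $c_\phi(G)$ is the residue of $r^\phi_{F'}$.

Lemma 4.1 now shows two things. The clusters in the top term of any $F\in\cB\setminus\cB_0$ are clusters at threshold of a label.
Also, $c_\phi$ is a non-zero functional on $\cB$ for every cluster at threshold.
By Lemma 4.2 these functionals have the same kernel, which is therefore $\cB_0$.
\end{proof}

\begin{stat}{Proposition 4.4}
The assertion $(P_n)$ holds for every $n$.
\end{stat}
\begin{proof}
Fix $\lambda(g)$. Cut the coupling space by the plane $a=b$ and by the planes on which a signed sum of entries vanishes. The number
\begin{equation}
\dim\cB-[\,W\lambda(g)\hbox{ contains a label}\,]\label{index}
\end{equation}
is constant on the generic points of each cell. By Lemma 4.3 it does not change across a plane on which $k$ is not constant.
Moving $a$ and $b$ at fixed $k$, we may therefore evaluate it near a point $g_*$ where $a=b$ is very large.

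There are no labels near $g_*$, so $\cB=\cB_0$. If this space were non-zero, it would have a meromorphic section on a line through $g_*$.
By (D), the leading Laurent coefficient would be a bound state $F$ at $g_*$.
Let $U$ be the potential and $\partial=\sum\partial_j$. Differentiate the eigenvalue equation and pair it with $\bar F$. This gives $\int(\partial U)|F|^2=0$.
There are no boundary terms, because $\partial$ is tangent to the walls $q_i=q_j$ and $F=O(q_j^{a+1/2})$. However,
\[
\partial U=2(4a^2-1)\sum_jv_+'(2q_j)+4k(k-1)\sum_{i<j}v'_{\sigma_i\sigma_j}(q_i+q_j)
\]
is negative everywhere for large $a$, since $|v'_\pm(q_i+q_j)|\le|v_+'(2q_i)|+|v_+'(2q_j)|$.
Hence (\ref{index}) vanishes. This proves the first claim of $(P_n)$, and Lemma 4.3 gives the last.

The same path leaves the polyhedron of any label through a face. Until then the bound state belongs to a single meromorphic family,
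because $\cB=\cB_0$ at each plane crossed. So it suffices to find the charge and the amplitude near that face.
There $\phi_{-z}\otimes F'$ occurs in the top term of $F$, which gives the charge by induction.

For the amplitude we use the bootstrap argument, cf.\ \cite{MD}. By Lemma 3.1, the terms of $E(\zeta;\epsilon,F)$ with exponents $\pm\zeta-lz$ along $l+1$ are maximal.
Their $F'$-components are therefore the eigenfunctions on the line in which the particle passes through $\phi_{-z}$.
The transmission amplitude is $T(\pm\zeta)$, where $T(\zeta)=S_{\epsilon\sigma(z)}((\zeta+z)/2)$ for $l=1$ and $T(\zeta)=\tau_\nu(\zeta+z)$ for $l=2$.
The term with exponent $-lz$ along $l$ is also maximal, and its $\phi$-component is thus $c_\phi(F)T(\zeta)E(\zeta;\epsilon,F')$.
Comparison of the coefficients at $-\zeta$ yields
\[
r^\epsilon_F(\zeta)\,T(-\zeta)=r^\epsilon_{F'}(\zeta)\,T(\zeta).
\]
This proves (\ref{refl}) for $l=1$. For $l=2$ it gives the factors of $\nu+z$ and $\nu-z$ with the charges $-\epsilon$ and $\epsilon$.
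These two charges may be interchanged, because $S_-(u)/S_+(u)=\sin\pi u/\sin\pi(u-k)$ and $2\nu\equiv2k$.
\end{proof}

\section{Spectral resolution}

We now return to arbitrary couplings and first settle the Hilbert space meaning of the integrals.

\begin{stat}{Lemma 5.1}
The real integrals extend to self-adjoint operators on $\cH$ with commuting spectral projections, and $-\sum Y_j^2$ gives the Friedrichs extension of $H$.
Every polynomial in $Y$ is bounded on the bounded spectral subspaces of $H$.
\end{stat}
\begin{proof}
We work in $L^2(X,w\,dq)$ and put $L=-\sum Y_j^2$. Let $\cA$ consist of the functions that are holomorphic and $O(e^{-N|q|})$ in some tube $|\operatorname{Im}q|<r$, where $N$ is large and fixed.
By Cauchy's estimate, $Y_j$ maps the tube of radius $r$ to that of radius $r'<r$ with norm at most $C/(r-r')$.
So $\|L^if\|\le C_f^{i+1}(2i)!$ for $f\in\cA$.
Since $L$ is semibounded on $\cA^W$, it is essentially self-adjoint there \cite[Theorem X.40]{RS}.
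Its form is $\int|\nabla f|^2w$ plus a multiple of $\|f\|^2$. The walls have capacity zero for this form because $2k_\alpha\ge1$.
Hence the closure is the Friedrichs extension.

The spectral measures of the $f\in\cA^W$ have exponential moments in $|L|^{1/2}$. Polynomial approximation then shows that $\cA^W$ is a core for every power of $L$.
The form of the adjoint of $Y_j$ gives $\|Y_jf\|\le C(\|Lf\|+\|f\|)$ on $\cA$. As $Y_j$ commutes with $L$, every polynomial in $Y$ is bounded relative to a power of $L$.
Thus on each bounded spectral subspace the real integrals are bounded, symmetric and commuting.
\end{proof}

\begin{stat}{Definition 5.2}
A channel $c$ consists of $s$ single particles, pairs $\psi_{\nu_1},\dots,\psi_{\nu_{d-s}}$ with $\nu_1\ge\dots\ge\nu_{d-s}$, and a label, with $n$ particles in all.
Let $D_c$ be the set of momenta $p\in(0,\infty)^d$ that decrease within the single particles and within each set of equal pairs.
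Let $F$ be a normalized bound state with this label. For charges $\epsilon\in\{\pm\}^s$ denote the clusters by $\phi_1,\dots,\phi_d$, and put
\[
E_{c,\epsilon}(p)=E(\ri p_1;\phi_1,E(\ri p_2;\phi_2,\dots E(\ri p_d;\phi_d,F)\dots)).
\]
The coupling $g$ is exceptional if there are couplings tending to $g$, with labels of length at most $n$, such that an entry tends to $\nu$ or $2\nu$ for a positive $\nu\in k-1-\bN$.
\end{stat}

The function $E_{c,\epsilon}(p)$ is defined off finitely many hyperplanes. The exceptional couplings lie in a locally finite union of planes $a\pm b+jk\in\bZ$,
and there are none with $k\le1$. The next proof moves test functions to infinity, an idea that we take from \cite{Be,SV}.

\begin{stat}{Proposition 5.3}
Suppose that at $g$ the bound state eigenvalues for at most $n$ particles are the labels and are simple.
Then $f\mapsto(\langle f,E_{c,\epsilon}(p)\rangle)$ extends to a unitary map
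\begin{equation}
\cH\longrightarrow\bigoplus_cL^2\bigl(D_c,(2\pi)^{-d}dp\bigr)\otimes(\bC^2)^{\otimes s},\label{Planch}
\end{equation}
which diagonalizes the integrals.
\end{stat}
\begin{proof}
For test functions supported away from the walls $Z^\alpha=1$, the nuclear spectral theorem gives
$\|f\|^2=\int\sum_i|\langle f,e_{\lambda,i}\rangle|^2d\mathfrak m(\lambda)$.
The $e_{\lambda,i}$ solve the eigenvalue equations and are linearly independent for almost all $\lambda$. They are analytic off the walls, by ellipticity.
We apply Fatou's lemma to countably many bounded families of test functions.

We first show that almost every $e=e_{\lambda,i}$ is regular. It defines a solution $\mathbf e$ of (\ref{KZ}) off the walls.
Near a general point of a wall, with normal coordinate $x$, we have $\mathbf e=x^{-2k_\alpha}(\mathbf u+o(1))$, and $\mathbf e$ is holomorphic if $\mathbf u=0$.
Since $2k_\alpha\ge1$, there are $h_j\ge0$, with supports approaching $x=0$, such that $\int h_j^2x^{2k_\alpha}dx=1$ and $\int h_j\,dx\to\infty$.
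Pair $\mathbf e$ with $h_j$ times a tangential test function. By the last claim of Lemma 5.1, Fatou's lemma applies on bounded sets of $\lambda$ and gives $\mathbf u=0$ almost everywhere.
So $w^{-1/2}e$ is holomorphic and even across the general points of each wall.
The half-turns about the walls of a chamber generate the local braid group. Hence $w^{-1/2}e$ is single valued and invariant near $(\sigma,0)$,
and Hartogs' theorem gives $e\in V_\lambda$. The expansion now extends to all regular $f$ of compact support.

Next fix a set $J$ of cuts and a regular test function $f$ of the subsystem. Let $f_v$ be its translate by a vector $v$ that moves the groups rigidly apart.
Average $|\langle f_v,e\rangle|^2$ over growing dilates of a ball of such vectors, and apply Fatou's lemma.
For $J=\{l\}$ we get $\gamma_l(e)\le0$ almost everywhere. For general $J$ we find that the terms of $e$ with imaginary partial sums at $J$ have no polynomial factors.
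They have the form $\sum_pe^{\ri p\cdot Q}e^{(p)}$, where $Q$ lists the coordinate sums of the groups on the line. For $f=h(Q)f_0$ we obtain
\begin{equation}
\int\sum_{i,p}|\hat h(p)|^2\,|\langle f_0,e^{(p)}_{\lambda,i}\rangle|^2\,d\mathfrak m(\lambda)\le\|f\|^2.\label{Fatou}
\end{equation}
Thus the $\lambda$ for which some $p$ lies in a given Lebesgue null set form an $\mathfrak m$-null set.

If $e$ is not a bound state, choose a maximal $J$ for which some $e^{(p)}$ is non-zero. Then $e^{(p)}$ decays.
By Lemma 3.3 it is built from clusters and a bound state. Hence $\mathfrak m$ is carried by the channels, and finitely many hyperplanes may be removed from each $D_c$.
Since labels have distinct positive entries, the remaining points of a channel do not lie in the closure of another one.
For the same reason, an eigenfunction with all $\gamma_l\le0$ whose eigenvalue is a label must be a bound state.
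Repeated use of the bijection in Lemma 3.1 now shows that $e_{\lambda,i}$ is a combination of the $E_{c,\epsilon}(p)$.
So the channel $c$ contributes to $\|f\|^2$ through a positive $2^s\times2^s$ matrix measure $M$ on $D_c$, and (\ref{Fatou}) gives $M\le(2\pi)^{-d}dp$.

For the opposite inequality, fix one of the remaining points $p^0$ and a small compact neighbourhood $O$ of it.
Let $f_0$ approximate $\phi_1\otimes\dots\otimes\phi_d\otimes F$, or a combination of such products over $\epsilon$, by a smooth cut-off.
Let $\hat h$ approximate, in the Schwartz topology, any function supported within distance $\delta$ of $p^0$.
The integrals converge to those of the subsystem as $v\to\infty$. Hence $f_v$ satisfies the eigenvalue equations at $p^0$ up to an error $O(\delta)\|f\|$,
and $O$ carries all but a fraction $O(\delta^2)$ of $\|f_v\|^2$.
Over $O$ the expansions are uniform by (D), so we can pass to the limit by dominated convergence.
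By (\ref{Fatou}), the frequencies outside $O$ contribute arbitrarily little.
It follows that $M\ge(1-O(\delta^2))(2\pi)^{-d}dp$ near $p^0$, with locally uniform constants. Therefore $M=(2\pi)^{-d}dp$.
Since $M$ has full rank, the isometry (\ref{Planch}) is onto.
\end{proof}

\begin{stat}{Theorem 5.4}
Let $k\ge\frac12$ and $a,b\ge0$. Every label of length $n$, as defined by (\ref{charged}) and (\ref{neutral}), is the eigenvalue of a bound state
with total charge $\sum\sigma(\xi_j)$ and reflection amplitude (\ref{refl}).
If $g$ is not exceptional, then these eigenvalues are simple, there are no other bound states, and the eigenfunction transform (\ref{Planch}) is unitary.
\end{stat}
\begin{proof}
For generic $g$ this follows from Propositions 4.4 and 5.3. A label at an arbitrary $g$ remains a label nearby.
By Lemma 3.4, the rates of the corresponding bound states at nearby generic couplings are bounded below.
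So these states have $P_\mu=0$ for all $\mu$ that have a non-negative partial sum at $g$.
Take a meromorphic section of this kernel on a line through $g$. By (D) its leading Laurent coefficient is a bound state at $g$.
The charge and formula (\ref{refl}) pass to the limit.

Let $g$ be non-exceptional and let $\lambda$ be the eigenvalue of a bound state. By Lemma 3.4 and induction on $n$, the absolute values of its entries consist of a label
together with either $z$ or $\nu+z,|\nu-z|$, where $z>0$. No positive $\nu'\in k-1-\bN$ is repeated among them,
because it is not an entry of the label and $\nu+z\ne|\nu-z|$. At most one entry vanishes, and in that case $2\nu$ is an entry too.

Suppose that $\lambda$ is a limit of points in the joint spectra at generic couplings $g_i\to g$. We may assume that these points belong to one channel.
Its momenta tend to zero, as $\lambda$ is real. A pair in the channel, or two entries of its label that meet in the limit,
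would produce a repeated $\nu'$ or two zeros. This is impossible.
A single particle, or an entry that vanishes in the limit, would produce a zero. Then $2\nu$ would be a limit of entries of labels, which is excluded.
Hence the points are labels and their limit is a label at $g$.
So the spectral projection at $g_i$ onto a small fixed neighbourhood of $\lambda$ eventually has rank $1$ if $W\lambda$ contains a label, and rank $0$ otherwise.

Finally, let $w^{1/2}f\in V_\lambda$ be a bound state at $g$. By its exponential decay, $f$ lies in the domains of the integrals at $g_i$, and
$\|(I(Y)-I(\lambda))f\|\to0$, where the operator and the weight are those of $g_i$.
The above projection is therefore injective on the space of such $f$ for large $i$.
This proves the classification at $g$, and Proposition 5.3 completes the proof.
\end{proof}

On each channel with $d>0$, the Hamiltonian becomes multiplication by a non-constant polynomial in $p$. This gives the following consequence.

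\begin{stat}{Corollary 5.5}
For non-exceptional couplings the Hamiltonian (\ref{H}) has no singular continuous spectrum.
Its eigenvalues, counted with multiplicity and including those embedded in the continuum, are the numbers $-\sum\eta_j^2-\sum\xi_j^2$ attached to the labels of length $n$.
\end{stat}

The neutral chains can be seen directly for $n=2$ and $a=b=\frac12$. For unlike charges the variables $q_1\pm q_2$ then separate.
The Dirichlet conditions at $q_j=0$ select the antisymmetrized products of $\psi_\nu$ and $\psi_{\nu'}$ with $\nu-\nu'\in2+2\bN$.
Their eigenvalues $(\nu+\nu',\nu-\nu')$ are exactly the solutions of (\ref{neutral}) with $\rho=2$.

\section{Conclusion}

We have determined the bound states of the quantum $BC(n)$ Sutherland model with two types of particles, proved that they and the scattering states
are complete, and computed the amplitude for reflection off each of them. Lemma 3.3 is the structural reason why this is possible,
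since it leaves only single particles and pairs as decay products.

One case remains open. At an exceptional coupling we have not excluded further bound states that sit exactly at a threshold of the joint spectrum.
We expect that there are none. Proposition 5.3 would then give the Plancherel formula for all couplings.
It would also be of interest to carry the argument over to the relativistic deformation of the model,
where the spectrum could be compared directly with that of \cite{MD}.

\end{document}
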